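\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, margin=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\roman*)}, itemsep=0pt}
\numberwithin{equation}{section}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Orb}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mytheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{myquestion}{Question}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE \textbf{A short proof of $\boldsymbol{\frac{3}{2}}$-generation for \\[4pt] Higman--Thompson and Brin--Thompson groups}} \\[22pt]
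\begin{minipage}{0.8\textwidth}
{\small \textbf{Abstract.} A group is $\frac{3}{2}$-generated if each of its nontrivial elements belongs to a generating pair. Donoven and Harper proved that the Higman--Thompson groups $V_n$ and $V_n'$ and the Brin--Thompson groups $mV$ have this property. We give a short proof that treats the three families together. It rests only on the simplicity theorems of Higman and Brin, and it does not even assume that the groups are finitely generated. The partner that we construct for a given element is a product of two disjoint cycles, one of which has length three. A variation on the argument shows that all of these groups have infinite uniform spread. \par}
\end{minipage}
\end{center}

\section{Introduction}

A group $G$ is \emph{$\frac{3}{2}$-generated} if for each nontrivial $g \in G$ there is an element $h \in G$ such that $\<g,h\> = G$.

For finite groups this property is well understood. Piccard \cite{Piccard} established it for the symmetric and alternating groups of degree at least five, and Guralnick and Kantor \cite{GK} for all finite simple groups. Burness, Guralnick and Harper \cite{BGH} then showed that a finite group has the property exactly when its proper quotients are all cyclic. That characterisation fails for infinite groups, even $2$-generated ones, as Cox \cite{Cox} showed.

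The first noncyclic infinite examples, apart from Tarski monsters, were found by Donoven and Harper \cite{DH} among the generalisations of Thompson's group $V = V_2 = 1V$ due to Higman \cite{Higman} and Brin \cite{Brin04}. The purpose of this paper is to give a short proof of their two theorems.

\begin{mytheorem}\label{thm:higman}
If $n \geq 2$, then the Higman--Thompson group $V_n$ and its derived subgroup $V_n'$ are $\frac{3}{2}$-generated.
\end{mytheorem}

\begin{mytheorem}\label{thm:brin}
If $m \geq 1$, then the Brin--Thompson group $mV$ is $\frac{3}{2}$-generated.
\end{mytheorem}

The proof in \cite{DH} first constructs, for each family, a generating pair of elements of coprime order. This draws on primes in short intervals, a lemma on generating finite alternating groups and a known finite generating set of $mV$. The partner $h$ of $g$ is then assembled from copies of these two generators and a list of further cycles of distinct prime lengths, whose number depends on $g$. More recently, Bleak, Donoven, Harper and Hyde \cite{BDHH} proved that every finitely generated simple \emph{vigorous} group is $\frac{3}{2}$-generated, with partners taken from a single conjugacy class. Their work builds on the theory of vigorous groups developed by Bleak, Elliott and Hyde \cite{BEH}. Their class of groups is much wider than ours, although it excludes the nonsimple groups $V_n$ with $n$ odd.

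We need no generating pair to start from, no prime numbers and no structure theory beyond simplicity. We take $h = ct$, where $t = (a\ b\ e)$ is a three-cycle of cones and $c$ is a disjoint cycle of length prime to three. The elements $c$, $gcg^{-1}$ and $g^{-1}tg$ of $\<g,h\>$ will fix $a$ and $b$, and together they will move $e$ to every small cone outside $a$ and $b$. As in a finite symmetric group, it follows that $\<g,h\>$ contains all the three-cycles.

The method also gives a stronger result. A group $G$ has \emph{infinite uniform spread} if for each $k \geq 1$ there is a conjugacy class of $G$ that, for any nontrivial $g_1,\dots,g_k \in G$, contains an element $h$ with $\<g_1,h\> = \cdots = \<g_k,h\> = G$.

\begin{mytheorem}\label{thm:spread}
For all $n \geq 2$ and $m \geq 1$, the groups $V_n$, $V_n'$ and $mV$ have infinite uniform spread.
\end{mytheorem}

In particular, these groups provide an affirmative answer to \cite[Question~3]{DH}. Whether all finitely generated simple vigorous groups have infinite uniform spread is asked in \cite{BDHH}, and as far as we know Theorem~\ref{thm:spread} is new even for $V$.

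Several of our ideas come from earlier work. The cycle notation, and the analogy with symmetric groups, are due to Bleak and Quick \cite{BQ}. From \cite{DH} we take the device of building $h$ from commuting factors of coprime order and using $g$ to move one factor onto the support of another. Our generation criterion, Proposition~\ref{prop:criterion}, descends from Lemma~3.4 and Proposition~3.5 of \cite{DH}, where three-cycles with two prescribed entries are obtained by induction on word length. The orbits that it involves form a coherent equivalence relation in the sense of Belk, Bleak, Quick and Skipper \cite{BBQS}, and related criteria for $V$ appear there and in \cite{BDHH}. What we add is the choice of $h$, which lets $g$ and a single long cycle do the work of a generating pair.

Section~\ref{s:prelims} fixes notation and Section~\ref{s:generators} contains the criterion. Theorems~\ref{thm:higman} and~\ref{thm:brin} are proved in Section~\ref{ss:main}. Theorem~\ref{thm:spread}, which they do not depend on, is proved in Section~\ref{ss:spread}, and Section~\ref{s:questions} contains two questions.

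\section{Preliminaries} \label{s:prelims}

Throughout, $n \geq 2$ and $m \geq 1$ are integers such that $m=1$ or $n=2$. Groups act on the right, and $f^g = g^{-1}fg$.

\subsection{Cones}

Let $\Gamma = (\{0,\dots,n-1\}^{\mathbb{N}})^m$, with the product topology. A \emph{word} is an $m$-tuple of finite strings over $\{0,\dots,n-1\}$. Under concatenation in each coordinate, the words form a monoid $\Omega$ with identity $\varepsilon$. It is generated by the $mn$ \emph{letters}, which are the words with one coordinate of length one and all others empty. Let $\Sigma$ consist of the letters together with $\varepsilon$.

We identify a word $x$ with its \emph{cone} $\{ x\xi \mid \xi \in \Gamma \}$, so the subcones of $x$ are the cones $xw$ with $w \in \Omega$. A \emph{basis} is a partition of $\Gamma$ into finitely many cones. For example, the words whose coordinates all have length $\ell$ form a basis $\Omega^{(\ell)}$. Any clopen set is a union of members of $\Omega^{(\ell)}$ once $\ell$ is large enough. Hence finitely many disjoint cones in a clopen set can always be extended to a finite partition of that set into cones.

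\subsection{Higman--Thompson and Brin--Thompson groups}

A homeomorphism $f$ of $\Gamma$ \emph{carries} $x$ to $y$ if $(x\xi)f = y\xi$ for all $\xi \in \Gamma$. In this case we write $xf=y$, and we note that $f$ carries $xw$ to $yw$ for every word $w$. Let $W$ be the group of all homeomorphisms that carry each member of some basis to a cone. By definition, $W = V_n$ if $m=1$, and $W = mV$ if $n=2$.

If $g \in W$ is nontrivial, then $g$ carries some cone $u$ to a cone $ug$ disjoint from $u$. Indeed, any sufficiently small cone around a point moved by $g$ will do.

\subsection{Permutations}

Let $P$ be a finite set of disjoint cones. We regard $\Sym(P)$ as a subgroup of $W$, whose elements carry the cones in $P$ to one another and fix all other points, and we use cycle notation for these elements. If $f \in W$ carries each $x_j$ to a cone, then $(x_1\ \cdots\ x_r)^f = (x_1f\ \cdots\ x_rf)$. For every $\ell$, a three-cycle can be subdivided as
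\begin{equation} \label{eq:subdivide}
(x\ y\ z) = \prod_{w \in \Omega^{(\ell)}} (xw\ yw\ zw).
\end{equation}

The following theorem, due to Higman \cite{Higman} for $V_n$ and to Brin \cite{Brin10} for $mV$, is the only result about these groups that we quote.

\begin{theorem} \label{thm:simple}
The derived subgroup $W'$ is simple. If $n$ is even, then $W'=W$. If $n$ is odd, then $W'$ has index two in $W$, and a cycle lies in $W'$ if and only if its length is odd.
\end{theorem}

\section{Generating Sets} \label{s:generators}

We begin with a standard consequence of simplicity (compare \cite[Section~2.2]{BDHH}).

\begin{lemma} \label{lem:three}
The three-cycles generate $W'$.
\end{lemma}

\begin{proof}
They lie in $W'$. Given $f \in W$ and a three-cycle $(x\ y\ z)$, choose $\ell$ so large that $f$ carries every cone on the right of \eqref{eq:subdivide} to a cone. This shows that $(x\ y\ z)^f$ is a product of three-cycles. So the three-cycles generate a nontrivial normal subgroup of the simple group $W'$.
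\end{proof}

For $K \leq W$, the relation ``some element of $K$ carries $x$ to $y$'' is an equivalence relation on cones. We call its classes \emph{$K$-orbits}.

\begin{lemma} \label{lem:subcones}
Let $\Orb$ be a $K$-orbit. Assume that for each letter $s$ there is a cone $x \in \Orb$ with $xs \in \Orb$. Then $\Orb$ contains every subcone of each of its members.
\end{lemma}

\begin{proof}
Let $y \in \Orb$, let $s$ be a letter and let $x$ be as in the statement. An element of $K$ that carries $x$ to $y$ also carries $xs$ to $ys$, so $ys \in \Orb$. The result follows since the letters generate $\Omega$.
\end{proof}

\begin{proposition} \label{prop:criterion}
Let $H \leq W$ contain a three-cycle $(a\ b\ e)$. Let $K$ be the pointwise stabiliser of $a \cup b$ in $H$, and let $\Orb$ be the $K$-orbit of $e$. Then $W' \leq H$, provided that
\begin{enumerate}
\item the cones in $\Orb$ cover $\Gamma \setminus (a \cup b)$, and
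\item for each letter $s$ there is a cone $x \in \Orb$ with $xs \in \Orb$.
\end{enumerate}
\end{proposition}

\begin{proof}
Conjugating $(a\ b\ e)$ by elements of $K$, we obtain $(a\ b\ x) \in H$ for all $x \in \Orb$. A finite alternating group is generated by the three-cycles through two given points, so
\begin{equation} \label{eq:alt}
\Alt(P \cup \{a,b\}) \leq H \quad \text{for every finite set $P$ of disjoint cones in $\Orb$.}
\end{equation}
By (ii) and Lemma~\ref{lem:subcones}, $\Orb$ is closed under taking subcones. So by (i) and compactness, for large $\ell$ every member of $\Omega^{(\ell)}$ is contained in $a$, is contained in $b$ or belongs to $\Orb$. Fix such an $\ell$ for which $e$ contains at least five members of $\Omega^{(\ell)}$.

By Lemma~\ref{lem:three} and \eqref{eq:subdivide}, it suffices to show that $H$ contains every three-cycle $(x\ y\ z)$ whose entries each lie inside a member of $\Omega^{(\ell)}$. Choose distinct $a_1,b_1 \in \Omega^{(\ell)}$ inside $e$ and disjoint from $x$, $y$ and $z$. Then $a_1,b_1 \in \Orb$, so $f = (a\ a_1)(b\ b_1) \in H$ by \eqref{eq:alt}. Those of $x,y,z$ that lie in $a$ or $b$ are carried by $f$ to subcones of $a_1$ or $b_1$. The others belong to $\Orb$ and are fixed by $f$. Thus $xf,yf,zf \in \Orb$, so $(x\ y\ z)^f \in H$ by \eqref{eq:alt}, and hence $(x\ y\ z) \in H$.
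\end{proof}

\section{Proofs} \label{s:proofs}

Let $G$ be $W$ or $W'$. This accounts for all of the groups $V_n$, $V_n'$ and $mV$.

\subsection{$\frac{3}{2}$-generation} \label{ss:main}

The whole argument can be seen in a small example.

\begin{example}
Let $g$ be any element of $V$ that carries $00$ to $01$. Let $h = ct$, where
\[
t = (a\ b\ e) = (0000 \ \ 0001 \ \ 00100), \qquad c = (00101 \ \ 0011 \ \ 01100 \ \ 01101 \ \ 01110 \ \ 01111 \ \ 1).
\]
Both $c$ and $t$ are powers of $h$. The elements $c$, $gcg^{-1}$ and $t^g = (0100 \ \ 0101 \ \ 01100)$ of $\<g,h\>$ all fix $a \cup b = 000$ pointwise, and we follow the orbit of $e$ under the group that they generate. Powers of $gcg^{-1}$ carry $e$ to $00101$, $00110$ and $00111$. The first of these is an entry of $c$, so the orbit contains all seven entries of $c$. Then $t^g$ adds $0100$ and $0101$. These cones cover the complement of $000$, and they include $0011$ together with both of its halves. So $\<g,h\> = V$ by Proposition~\ref{prop:criterion}.
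\end{example}

\begin{proof}[Proof of Theorems~\ref{thm:higman} and~\ref{thm:brin}]
Let $g \in G$ be nontrivial, and fix a cone $u$ that $g$ carries to a disjoint cone $ug$. Inside $u$, choose pairwise disjoint cones $a$, $b$, $e$ and $x_s$ (one for each $s \in \Sigma$), leaving part of $u$ unused. Now choose finite partitions into cones
\begin{itemize}[itemsep=0pt]
\item $P$ of $u \setminus (a \cup b)$, having $e$ and all the cones $x_ss$ among its members, and
\item $Q$ of $\Gamma \setminus (u \cup ug)$, which may be empty.
\end{itemize}
The cones in $Pg \cup Q \cup \{ x_s \mid s \in \Sigma \}$ are disjoint from each other and from $a$, $b$, $e$, $ag$ and $bg$. By adding at most five disjoint cones from the unused part of $u$, enlarge this set to a set $C$ such that $|C| \equiv 1 \pmod 6$ if $G = W'$, and $|C| \equiv 2 \pmod 6$ otherwise. Let $c$ be a cycle through all the cones in $C$, in any order, and define
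\[
t = (a\ b\ e), \qquad h = ct, \qquad H = \<g,h\>.
\]
By Theorem~\ref{thm:simple}, $h \in G$ and $\<h\>W' = G$, so it suffices to prove that $W' \leq H$.

The cycles $c$ and $t$ are disjoint and have coprime lengths, so both lie in $H$. Let $K$ and $\Orb$ be as in Proposition~\ref{prop:criterion}. Since $c$ fixes $a$, $b$, $ag$ and $bg$ pointwise, and $t^g$ is supported in $ug$, the group $K$ contains
\[
gcg^{-1}, \qquad c \qquad \text{and} \qquad t^g = (ag\ \ bg\ \ eg).
\]
We use these three elements in turn. If $x \in P$, then some power $c^j$ carries $eg$ to $xg$, so $gc^jg^{-1}$ carries $e$ to $x$. Hence $P \subseteq \Orb$. Next, $x_\varepsilon \in P \cap C$, so applying powers of $c$ gives $C \subseteq \Orb$. Finally, $eg \in C$, so applying powers of $t^g$ gives $ag, bg \in \Orb$.

Therefore $\Orb$ contains $P \cup Pg \cup \{ag,bg\} \cup Q$, which is a partition of $\Gamma \setminus (a \cup b)$. For each letter $s$, it also contains $x_s \in C$ and $x_ss \in P$. Proposition~\ref{prop:criterion} now gives $W' \leq H$.
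\end{proof}

\subsection{Uniform spread} \label{ss:spread}

To handle several elements $g_i$ at once, we replace $t$ by a longer cycle that overlaps each conjugate $t^{g_i}$. We recover a three-cycle from the following theorem of Jordan \cite[Theorem~3.3E]{DM}: a primitive permutation group of degree $d$ that contains a cycle of prime length $q \leq d-3$ contains the alternating group. The next lemma provides the entries of $t$. Its proof uses a marker word, a familiar device from symbolic dynamics.

\begin{lemma} \label{lem:position}
Let $g_1,\dots,g_k \in W$ be nontrivial and let $q \geq k(|\Sigma|+2)$. Then there is a set $T$ of $q$ cones, each carried to a cone by every $g_i$, such that
\begin{enumerate}
\item distinct cones in $T \cup Tg_1 \cup \cdots \cup Tg_k$ are disjoint;
\item $T$ and $Tg_i$ have a member in common, for each $i$;
\item there are $k|\Sigma|$ distinct cones $y_{i,s} \in Tg_i \setminus T$, indexed by $1 \leq i \leq k$ and $s \in \Sigma$.
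\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the set of words that every $g_i$ carries to a word. It contains all words whose coordinates are sufficiently long. For each $i$, the map $x \mapsto xg_i$ is injective on $D$, and infinitely many $x \in D$ satisfy $x \neq xg_i \in D$. So we can choose words $x_{i,s}$ and $v_i$ one at a time so that all the words $x_{i,s}$, $x_{i,s}g_i$, $v_i$ and $v_ig_i$ are distinct members of $D$. Let $T_0$ be a set of $q$ words in $D$ that contains every $x_{i,s}$, $v_i$ and $v_ig_i$, but no $x_{i,s}g_i$. Then $T_0$ satisfies (ii) and (iii).

Let $N$ bound the lengths of the coordinates of the words in $T_0 \cup T_0g_1 \cup \cdots \cup T_0g_k$, and let $w = (0^N1,\dots,0^N1)$. If $\alpha$ and $\beta$ are strings with $|\alpha| < |\beta| \leq N$, then $\alpha0^N1$ and $\beta0^N1$ differ in position $|\alpha|+N+1$. It follows that if $x$ and $y$ are distinct words with coordinates of length at most $N$, then the cones $xw$ and $yw$ are disjoint. Since $(xw)g_i = (xg_i)w$ for $x \in T_0$, the set $T = T_0w$ has all three properties.
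\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Fix $k \geq 1$. Choose a prime $q \geq k(|\Sigma|+2)$, noting that $q > n$, and an integer $p > k|\Sigma|$ such that $q \nmid p$ and $p+q \equiv 1 \pmod{n-1}$. Splitting a cone into $n$ subcones increases the size of a basis by $n-1$, so there is a basis $B = \{r_1,\dots,r_q,z_1,\dots,z_p\}$. Let
\[
\sigma = \sigma_1\sigma_2, \qquad \sigma_1 = (r_1\ \cdots\ r_q), \qquad \sigma_2 = (z_1\ \cdots\ z_p)\tau,
\]
where $\tau = 1$ if $n$ is even, and otherwise $\tau$ is whichever of $1$ and $(z_10\ \ z_11)$ makes $\<\sigma\>W' = G$. Then $\sigma_2$ carries $z_j$ to $z_{j+1}$ for $j < p$, and $\sigma_2^{2p} = 1$. We show that the conjugacy class of $\sigma$ has the required property.

Let $g_1,\dots,g_k \in G$ be nontrivial, and take $T$ and $y_{i,s}$ from Lemma~\ref{lem:position}. The cones in $T$ and the cones $y_{i,s}s$ are pairwise disjoint and do not cover $\Gamma$, so they form a proper subset of a basis $B^*$. The size of any basis is congruent to $1$ modulo $n-1$. Hence, by splitting $z_p$ in $B$ or one of the additional cones in $B^*$ repeatedly, we can make the two bases the same size. This gives an element $f \in W$ that carries $r_1,\dots,r_q$ to the cones in $T$ and carries $z_1,\dots,z_{k|\Sigma|}$ to the cones $y_{i,s}s$. Following $f$ by a transposition inside one of the additional cones if necessary, we may assume that $f \in W'$.

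Let $h = \sigma^f$, $t = \sigma_1^f$ and $c = \sigma_2^f$. Fix $i$ and write $H = \<g_i,h\>$. As before, it suffices to prove that $W' \leq H$. Since $t$ and $c$ commute and have coprime orders, both lie in $H$.

Now $t$ and $t^{g_i}$ are $q$-cycles on $T$ and $Tg_i$. By Lemma~\ref{lem:position}, and since $|\Sigma| \geq 3$, they generate a transitive subgroup of $\Sym(R)$, where $R = T \cup Tg_i$ and $q+3 \leq |R| < 2q$. This subgroup is primitive, for otherwise it would embed in a wreath product of two symmetric groups of degree less than $q$, which has no element of order $q$. By Jordan's theorem, $\Alt(R) \leq H$.

Choose distinct $a,b,e \in T$, and let $K$ and $\Orb$ be as in Proposition~\ref{prop:criterion}. Then $K$ contains $\Alt(R \setminus \{a,b\})$, so $\Orb$ contains $R \setminus \{a,b\}$, and in particular each $y_{i,s}$. Also $c \in K$, and powers of $c$ carry $y_{i,\varepsilon}$ to each $y_{i,s}s$. This verifies condition (ii) of the proposition, so $\Orb$ contains all subcones of $y_{i,\varepsilon}$ by Lemma~\ref{lem:subcones}. Any point lying in no cone of $T$ is mapped into $y_{i,\varepsilon}$ by some power of $c$. That power carries a small cone around the point to a subcone of $y_{i,\varepsilon}$, so this small cone belongs to $\Orb$. Since also $T \setminus \{a,b\} \subseteq \Orb$, condition (i) holds, and $W' \leq H$.
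\end{proof}

\section{Questions} \label{s:questions}

The partner constructed in Section~\ref{ss:main} consists of two cycles. The short one is what supplies $\<g,h\>$ with an element of small support, and we do not know whether it can be dispensed with.

\begin{myquestion}
Given a nontrivial element $g \in V$, is there always a single cycle $h$ such that $\<g,h\> = V$?
\end{myquestion}

Lemma~\ref{lem:subcones} relies on the fact that finitely many letters produce all the cones, and a general vigorous group comes with no such system of cones. Theorem~\ref{thm:spread} therefore leaves open the general form of the following question of Bleak, Donoven, Harper and Hyde \cite{BDHH}.

\begin{myquestion}
Does every finitely generated simple vigorous group have infinite uniform spread?
\end{myquestion}

\end{document}
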